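\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Zer}{Zer}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact summation of the spectral expansions of a toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns, Guillemin and Uribe showed that the mass distribution of a monomial section of $L^N$ over a toric manifold has an asymptotic expansion in powers of $1/N$, uniformly on the moment polytope. We replace this expansion by an identity. For every real analytic toric metric and real analytic test function the series is Borel summable, uniformly up to the boundary, and recovers the expanded quantity with no error term. For large $N$ it can be rearranged into a convergent series of explicit differential operators. We also determine the real analytic metrics for which the original series converges on all polynomial test functions: the manifold must be a generalized Bott tower, with one explicit symplectic potential. For the canonical metric this happens only on products of projective spaces.
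\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

This paper concerns a question that can be put to any semiclassical expansion: how much of the expanded quantity does it determine? For smooth data the usual answer leaves an error $O(N^{-\infty})$. For real analytic K\"ahler metrics, the expansions of Bergman kernels and Toeplitz operators are now known to be accurate up to $O(e^{-cN})$; see \cite{RSV,De,Ch}. We show that for the measures attached to the weight vectors of a toric manifold there is no error at all.

Let $X$ be a toric manifold of complex dimension $n$, with an ample line bundle $L$ carrying an invariant metric of positive curvature. Let $\Phi$ be the moment map and $\nu$ the Liouville measure. The image of $\Phi$ is a Delzant polytope with integral vertices,
\[
\Delta=\{y\in\RR^n:\ \ell_j(y)=u_j\cdot y+c_j\ge0,\ j=1,\dots,d\},
\]
where $u_j$ is the primitive inward normal to the facet $F_j$. The metric is described \cite{Gu,Ab} by a \emph{potential}, that is, a function
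\[
g=\sum\ell_j\log\ell_j+v,\qquad v\in C^\infty(\Delta),
\]
whose restriction to the relative interior of each face has positive definite Hessian. A function on $\Delta$ is called \emph{analytic} if it is real analytic on a neighborhood of $\Delta$. A potential is called analytic if $v$ is. The canonical metric, $v=-\sum\ell_j$, is an example.

Put
\begin{gather*}
D(x,y)=g(x)-g(y)-(x-y)\cdot\nabla g(y),\\
c_N(x)=\int_\Delta e^{-ND(x,y)}\,dy,\qquad
K_Nf(x)=\frac1{c_N(x)}\int_\Delta f(y)\,e^{-ND(x,y)}\,dy .
\end{gather*}
If $e_k\in H^0(X,L^N)$ is a unit vector of weight $k\in N\Delta\cap\ZZ^n$, then \cite{BGU,SD,PS}
\begin{equation}\label{eq:mass}
\int_X\Phi^*f\;|e_k|^2\,\nu=K_Nf(k/N).
\end{equation}
The main theorem of Burns, Guillemin and Uribe \cite[Theorem 1.1]{BGU} provides differential operators $P_i$ of order $2i$ such that, for $f\in C^\infty(\Delta)$,
\begin{equation}\label{eq:BGU}
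K_Nf(x)\sim\sum_{i=0}^\infty P_if(x)\,N^{-i}
\end{equation}
uniformly on $\Delta$. They treated the canonical metric, and the general case is in \cite{SD,PS}.

The matrix $V=(g'')^{-1}$ is smooth on $\Delta$. For $x\in\Delta$ define
\begin{equation}\label{eq:A}
A_xf(y)=\dv_y\Bigl(V(y)\int_0^1\nabla f(x+t(y-x))\,dt\Bigr).
\end{equation}
We will see that $P_if(x)=(A_x^if)(x)$. Our first result holds in the generality of \eqref{eq:BGU}, which it implies by integration by parts.

\begin{theorem}\label{th:1}
For every potential $g$ there is a constant $\sigma\ge1$ with the following property. For each $f\in C^\infty(\Delta)$ there is a function $Bf(x,t)$ on $\Delta\times[0,\infty)$, smooth in $t$, such that
\[
\partial_t^mBf(x,0)=P_{m+1}f(x),\qquad |\partial_t^mBf(x,t)|\le C_me^{\sigma t}\qquad(m\ge0),
\]
and
\begin{equation}\label{eq:laplace}
K_Nf(x)=f(x)+\int_0^\infty e^{-Nt}Bf(x,t)\,dt\qquad(\re N>\sigma).
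\end{equation}
Moreover, for every $N>0$, uniformly on $\Delta$,
\begin{equation}\label{eq:ML}
K_Nf(x)=f(x)+\lim_{\epsilon\to0^+}\int_0^\infty\frac{e^{-Nt}Bf(x,t)}{\Gamma(1+\epsilon t)}\,dt .
\end{equation}
\end{theorem}

For analytic data $Bf$ is determined by its Taylor series. The coefficients of \eqref{eq:BGU} at the single point $x$ then determine $K_Nf(x)$ for every $N>0$.

\begin{theorem}\label{th:2}
Let $g$ and $f$ be analytic. Then $Bf(x,\cdot)$ extends holomorphically to a set $\{\operatorname{dist}(t,[0,\infty))<\delta\}$, where it is $O(e^{\sigma\re t})$, with $\delta>0$ and the bound independent of $x\in\Delta$. Thus \eqref{eq:BGU} is Borel summable, uniformly on $\Delta$, with sum $K_Nf(x)$. Furthermore, for every sufficiently large $\omega$ and every $N>\sigma$,
\begin{equation}\label{eq:fact}
K_Nf(x)=\sum_{j=0}^\infty\frac{Q_jf(x)}{(N+\omega)(N+2\omega)\cdots(N+j\omega)},
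\end{equation}
with absolute and uniform convergence on $\Delta$. Here $Q_0=I$, and
\[
Q_jf(x)=\bigl(A_x(A_x+\omega)\cdots(A_x+(j-1)\omega)f\bigr)(x)
\]
is a differential operator of order $2j$.
\end{theorem}

By \eqref{eq:mass}, summing over $x=k/N$ gives exact formulas for the spectral measure $\mu_N=\sum|e_k|^2\nu$ as well.

It remains to decide when no resummation is needed. Call $\Delta$ a \emph{Bott polytope} if it is combinatorially a product of simplices. Then $\{1,\dots,d\}$ is partitioned into sets $I_1,\dots,I_r$ in such a way that a collection of facets has a common point if and only if it contains no entire $I_\alpha$. The functions $\lambda_\alpha=\sum_{j\in I_\alpha}\ell_j$ are positive on $\Delta$, and we put
\begin{equation}\label{eq:gB}
g_\Delta=\sum_{j=1}^d\ell_j\log\ell_j-\sum_{\alpha=1}^r\lambda_\alpha\log\lambda_\alpha .
\end{equation}
The corresponding manifolds are the generalized Bott towers, that is, the iterated projectivizations of sums of line bundles \cite{Ba,CMS}.

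\begin{theorem}\label{th:3}
For an analytic potential $g$ the following are equivalent.
\begin{enumerate}
\item[(a)] For each polynomial $f$, the set of $x\in\Delta$ at which the series \eqref{eq:BGU} converges for some $N$ has positive measure.
\item[(b)] For each polynomial $f$, the function $K_Nf(x)$ is rational in $(x,N)$, and for large $N$ the series \eqref{eq:BGU} converges to it uniformly on $\Delta$.
\item[(c)] $\Delta$ is a Bott polytope and $g-g_\Delta$ is affine.
\end{enumerate}
For the canonical metric these conditions hold if and only if $X$ is a product of projective spaces.
\end{theorem}

The paper is arranged as follows. In \S\ref{sec:2} we write the integration by parts of \cite{BGU} in a global form. In \S\ref{sec:3} we bound $c_N(x)$ from below for complex $N$, uniformly up to $\partial\Delta$. This is the main step toward Theorems \ref{th:1} and \ref{th:2}, which are proved in \S\ref{sec:4}, where we also discuss their sharpness. Bott towers are treated in \S\ref{sec:5}. The implication (a)$\Rightarrow$(c) occupies \S\S\ref{sec:6}--\ref{sec:7}. There Theorem \ref{th:2} turns convergence into rationality, and rationality determines almost all the complex zeros of the norms of the monomials. The relation with earlier work is described in \S\ref{sec:8}.

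\section{Toric metrics}\label{sec:2}

Given a vertex of $\Delta$, number the facets so that $F_1,\dots,F_n$ contain it, and use the coordinates $y_j=\ell_j$, $j\le n$. The open set $\{\ell_j>0\text{ for all }j>n\}$, with these coordinates, is a \emph{vertex chart}. In it $\Delta$ coincides with $\RR^n_+$, and
\begin{equation}\label{eq:chart}
g=g_0+h,\qquad g_0=\sum_{j\le n}y_j\log y_j,
\end{equation}
with $h$ smooth. The vertex charts cover $\Delta$. The next lemma is standard.

\begin{lemma}\label{lem:V}
$V$ extends smoothly to $\Delta$, analytically if $g$ is analytic, and $Vu_j=0$ on $F_j$.
\end{lemma}

\begin{proof}
In a vertex chart $V=(I+Yh'')^{-1}Y$, where $Y=\operatorname{diag}(y_1,\dots,y_n)$. In the relative interior of a face $F$, the matrix $I+Yh''$ is block triangular. One diagonal block is the identity, and the other is a positive diagonal matrix times the Hessian of $g|_F$. So it is invertible. The factor $Y$ gives the last assertion.
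\end{proof}

By convexity $D\ge0$, so $|e^{-ND}|\le1$ when $\re N>0$. Also $V\nabla_yD=y-x$.

\begin{lemma}\label{lem:ibp}
For $x\in\Delta$, $\re N>0$ and any smooth $\xi:\Delta\to\CC^n$,
\begin{equation}\label{eq:ibp}
N\int_\Delta(y-x)\cdot\xi\;e^{-ND}\,dy=\int_\Delta\dv(V\xi)\,e^{-ND}\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Apply the divergence theorem to $e^{-ND}V\xi$ on $\{\ell_j\ge\epsilon\text{ for all }j\}$. By Lemma \ref{lem:V} the flux tends to zero with $\epsilon$.
\end{proof}

Take $\xi=\int_0^1\nabla f(x+t(y-x))\,dt$, so that $(y-x)\cdot\xi=f(y)-f(x)$. Iterating \eqref{eq:ibp} we find, whenever $c_N(x)\neq0$,
\begin{equation}\label{eq:rem}
r_m(N):=K_Nf(x)-\sum_{i<m}(A_x^if)(x)\,N^{-i}=N^{-m}K_N(A_x^mf)(x).
\end{equation}
For $N>0$, $K_N$ is integration against a probability measure. Hence \eqref{eq:BGU} holds with $P_if(x)=(A_x^if)(x)$.

A second consequence is a localization principle. If $b$ vanishes near $x$, we may take $\xi=b\,(y-x)/|y-x|^2$ and iterate. This gives
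\begin{equation}\label{eq:loc}
\int_\Delta b\,e^{-ND}\,dy=O(|N|^{-\infty})\qquad(\re N>0).
\end{equation}
The estimate is uniform when $b$ is bounded in $C^\infty$ and its support stays a fixed distance from $x$.

\section{Complex values of $N$}\label{sec:3}

When $N$ is nearly imaginary, $c_N(x)$ is an oscillatory integral whose stationary point may approach a corner. We estimate it by deforming $g$ to the flat potential.

\begin{proposition}\label{prop:low}
There are $c>0$ and $\sigma\ge1$ such that $|c_N(x)|\ge c|N|^{-n}$ whenever $x\in\Delta$, $\re N>0$ and $|N|\ge\sigma$.
\end{proposition}

\begin{proof}
By compactness it suffices to treat $x$ near a given $x_0\in\Delta$. Choose an open box $U\ni x_0$ with closure in a vertex chart, and a cutoff $\chi=\prod\chi_j(y_j)\in C_0^\infty(U)$ with $\chi_j=1$ near the $j$th coordinate of $x_0$. All estimates below are uniform for $x\in\Delta$ close to $x_0$, $\re N>0$, $|N|\ge1$ and $0\le\tau\le1$.

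With the notation \eqref{eq:chart}, put $g_\tau=(1-\tau)g_0+\tau g$. Its Hessian is positive definite along each face in $U$. The proofs of \S\ref{sec:2} therefore apply, for amplitudes supported in $U$, to the associated objects $D_\tau$, $V_\tau$ and $A_{\tau,x}$. Replace $\xi$ by $\chi\xi$ in \eqref{eq:ibp}, and use \eqref{eq:loc} for the term containing $\nabla\chi$. With $J(\tau)=\int_\Delta\chi e^{-ND_\tau}dy$, we get for smooth $a$
\[
\int_\Delta\chi a\,e^{-ND_\tau}dy=a(x)J(\tau)+\frac1N\int_\Delta\chi\,(A_{\tau,x}a)\,e^{-ND_\tau}dy+O(|N|^{-\infty}).
\]
The function $a=D_1-D_0$ is smooth in $(x,y)$, because the logarithms cancel, and it vanishes at $y=x$. Since $J'(\tau)=-N\int\chi a\,e^{-ND_\tau}dy$, applying the last formula $n+2$ times gives
\[
J'(\tau)=O(1)\,J(\tau)+O(|N|^{-n-1}).
\]
By Gronwall's inequality,
\begin{equation}\label{eq:gron}
|J(1)|\ge c\,|J(0)|-C|N|^{-n-1}.
\end{equation}
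Also $c_N(x)=J(1)+O(|N|^{-\infty})$ by \eqref{eq:loc}.

Now $J(0)$ is the product of the $n$ integrals
\[
\int_0^\infty\chi_j(y)\,(y/x_j)^{Nx_j}e^{-N(y-x_j)}\,dy ,
\]
where the power is read as $1$ if $x_j=0$. Removing $\chi_j$ changes such an integral by $O(|N|^{-2})$. Indeed, two integrations by parts replace $1-\chi_j$ by $N^{-2}\bigl(\partial_y\circ\frac{y}{y-x_j}\bigr)^2(1-\chi_j)$, and the factor after $N^{-2}$ is bounded and $O(y^{-3})$ at infinity. Without the cutoff the integral equals $N^{-1}\gamma(Nx_j)$, where
\[
\gamma(z)=\Gamma(z+1)\,e^zz^{-z},\qquad\gamma(0)=1 .
\]
On $\re z\ge0$ this function is continuous, has no zeros, and is asymptotic to $\sqrt{2\pi z}$. It is therefore bounded away from zero. So $|J(0)|\ge c|N|^{-n}$ for large $|N|$, and \eqref{eq:gron} finishes the proof.
\end{proof}

\section{Borel sums}\label{sec:4}

Write $a_m=\sup_{x,y\in\Delta}|A_x^mf(y)|$.

\begin{proof}[Proof of Theorem \ref{th:1}]
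By Proposition \ref{prop:low} and \eqref{eq:rem}, $r_m$ is holomorphic on $\re N\ge\sigma$, and $|r_m(N)|\le Ca_m|N|^{n-m}$ there. Using this for $r_{m+n}$ and adding back $n$ terms of the series, we get
\begin{equation}\label{eq:half}
|r_m(N)|\le C|N|^{-m}\max_{m\le i\le m+n}a_i\qquad(\re N\ge\sigma),
\end{equation}
with $C$ depending only on $g$. For $t\geq0$ define
\[
Bf(x,t)=\sum_{i=0}^mP_{i+1}f(x)\frac{t^i}{i!}+\frac1{2\pi i}\int_{\re z=\sigma}e^{zt}\,r_{m+2}(z)\,dz .
\]
This does not depend on $m\ge0$, since $t^i/i!$ is the inverse Laplace transform of $z^{-i-1}$. By \eqref{eq:half} we may differentiate $m$ times:
\[
\partial_t^mBf(x,t)=P_{m+1}f(x)+\frac1{2\pi i}\int_{\re z=\sigma}e^{zt}z^m\,r_{m+2}(z)\,dz .
\]
At $t=0$ the integral vanishes, as one sees by closing the contour to the right. In general
\begin{equation}\label{eq:Bder}
|\partial_t^mBf(x,t)|\le Ce^{\sigma t}\max_{m+1\le i\le m+n+2}a_i .
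\end{equation}
Taking $m=0$ in the definition, Fubini's theorem and Cauchy's formula give \eqref{eq:laplace}.

To prove \eqref{eq:ML}, fix $a>0$ and put $G(N)=K_Nf(x)-f(x)$. The function $c_N(x)$ is continuous in $(x,N)$ and positive for $N>0$. Together with \eqref{eq:half}, this shows that $G$ is holomorphic and bounded, uniformly in $x$, on a half-strip $\re N>a$, $|\im N|<\eta$. Let $\mathcal H$ be the Hankel contour formed by the unit circle and the two sides of $(-\infty,-1]$. On it $\re\log u\ge0$ and $|\im\log u|\le\pi$. For $N>\sigma$, Hankel's formula for $1/\Gamma$ and \eqref{eq:laplace} give
\[
\int_0^\infty\frac{e^{-Nt}Bf(x,t)}{\Gamma(1+\epsilon t)}\,dt=\frac1{2\pi i}\int_{\mathcal H}e^u\,G(N+\epsilon\log u)\,\frac{du}u .
\]
If $\pi\epsilon<\eta$, both sides are real analytic in $N>a$, so they agree there. By Cauchy's estimate for $G'$, the right side tends to $G(N)$ as $\epsilon\to0$, uniformly in $x$.
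\end{proof}

Although $A_x$ involves two derivatives, on holomorphic functions it loses only one.

\begin{lemma}\label{lem:gev}
If $g$ and $f$ are analytic, then $a_m\le C^{m+1}m!$.
\end{lemma}

\begin{proof}
Let $\Delta_r$ be the $r$-neighborhood of $\Delta$ in $\CC^n$, and $\|\cdot\|_r$ the supremum norm on it. Choose $R\le1$ so that $f$ and $V$ are holomorphic near the closure of $\Delta_R$. Let $R/2\le r'<r\le R$, let $x\in\Delta$ and $y\in\Delta_{r'}$, and let $\phi$ be holomorphic on $\Delta_r$. By convexity $x+t(y-x)\in\Delta_{tr'}$ for $0<t\le1$. Cauchy's estimates for the first and second derivatives of $\phi$ at this point give
\[
\|A_x\phi\|_{r'}\le C\|\phi\|_r\int_0^1\frac{dt}{(r-tr')^2}=\frac{C\|\phi\|_r}{r(r-r')}.
\]
Use this $m$ times with $r-r'=R/2m$, and note that $m^m\le e^mm!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
By \eqref{eq:Bder} and Lemma \ref{lem:gev}, $|\partial_t^mBf|\le C^{m+1}m!\,e^{\sigma t}$. The Taylor series at the points of $[0,\infty)$ provide the extension, with $\delta=1/2C$.

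Let $\omega\ge2/\delta$. The substitution $t=-\omega^{-1}\log(1-z)$ maps the unit disc into $\{\re t>-\omega^{-1}\log2,\ |\im t|<\pi/2\omega\}$, which lies in the domain of $Bf$. So on the disc
\begin{equation}\label{eq:beta}
e^{\omega t}Bf(x,t)=\sum_{j\ge0}\beta_jz^j=O\bigl(|1-z|^{-1-\sigma/\omega}\bigr).
\end{equation}
Cauchy's formula on $|z|=1-1/j$ gives $\beta_j=O(j^{\sigma/\omega})$. As a formal power series, the left side of \eqref{eq:beta} is $\bigl(A_x(1-z)^{-1-A_x/\omega}f\bigr)(x)$. By the binomial theorem, $\beta_j=Q_{j+1}f(x)/(\omega^jj!)$. Finally,
\[
\int_0^\infty e^{-(N+\omega)t}(1-e^{-\omega t})^j\,dt=\frac{\omega^jj!}{(N+\omega)\cdots(N+(j+1)\omega)}=O(j^{-1-N/\omega}).
\]
For $N>\sigma$ we may therefore insert \eqref{eq:beta} in \eqref{eq:laplace} and integrate term by term. This gives \eqref{eq:fact}.
\end{proof}

\begin{remark}
Theorem \ref{th:2} cannot hold for all smooth $f$, since the $P_i$ are local and $K_N$ is not. The factor $m!$ in Lemma \ref{lem:gev} is also optimal, for every analytic metric. If $x$ is not a vertex, then $V(x)\neq0$, and we can choose $\xi$ with $\xi\cdot V(x)\xi\ne0$. From \eqref{eq:A},
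\[
P_m\bigl((\xi\cdot(y-x))^{2m}\bigr)(x)=(2m-1)!!\,(\xi\cdot V(x)\xi)^m .
\]
By the uniform boundedness principle there are $c>0$ and a bounded holomorphic $f$ on $\Delta_R$ with $|P_mf(x)|\ge c^mm!$ for infinitely many $m$.
\end{remark}

\begin{remark}
The regularizing factor in \eqref{eq:ML} cannot be dropped. On $\Delta=[0,1]$ take $g''=a(y)/y(1-y)$, with $a$ positive and analytic and $a(0)=a(1)=1$. Then $D(0,y)=\int_0^ya(u)(1-u)^{-1}du$. Given $T>0$, we can make this tend almost everywhere to $T\cdot\mathbf 1_{y>1/3}$. For $f(y)=y$, the numerator and denominator of $K_Nf(0)$ then tend to $\frac1{18}+\frac49e^{-NT}$ and $\frac13+\frac23e^{-NT}$. By Hurwitz's theorem, $K_Nf(0)$ eventually has a pole with $\re N$ close to $T^{-1}\log2$. So no single $\sigma$ serves for all metrics.
\end{remark}

\section{Bott towers}\label{sec:5}

Let $\Delta$ be a Bott polytope. Choose $j_\alpha\in I_\alpha$ and put $I'_\alpha=I_\alpha\setminus\{j_\alpha\}$. The functions $y_j=\ell_j$, $j\in\bigcup I'_\alpha$, are the coordinates of a vertex chart. We recall the following fact (see \cite{Ba,CMS}) with its short proof.

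\begin{lemma}\label{lem:tri}
The $I_\alpha$ can be ordered so that $\lambda_\alpha$ depends only on the $y_j$ with $j\in I'_1\cup\dots\cup I'_{\alpha-1}$.
\end{lemma}

\begin{proof}
Let $a_{\alpha j}=\partial\lambda_\alpha/\partial y_j$. Take $S\subset\{1,\dots,r\}$ and $i_\alpha\in I'_\alpha$ for $\alpha\in S$. Replace $y_{i_\alpha}$ by $\ell_{j_\alpha}$, one $\alpha\in S$ at a time. Each step passes to an adjacent vertex, and by the Delzant condition it multiplies the determinant of the normals by $-1$. Hence $\det(\delta_{\alpha\beta}-a_{\alpha i_\beta})_{\alpha,\beta\in S}=1$.

Draw an arrow $\alpha\to\beta$ if $a_{\alpha j}\ne0$ for some $j\in I'_\beta$. A shortest directed cycle, possibly a loop, would make one of these determinants equal to $1$ minus a nonzero product. So there are no cycles.
\end{proof}

For $j\in I_\alpha$ put $z_j=\ell_j/\lambda_\alpha$. Then $y\mapsto z$ maps $\Delta$ to a product of standard simplices, taking interior to interior and boundary to boundary. By Lemma \ref{lem:tri}, the equations $y_j=z_j\lambda_\alpha$ express $y$ as a polynomial in $z$, with Jacobian $J=\prod\lambda_\alpha^{|I_\alpha|-1}>0$. The image of the interior of $\Delta$ is open and closed in the interior of the product, so the map is a diffeomorphism. Along a face, the Hessian of $g_\Delta$ is $\sum_\alpha\lambda_\alpha\sum_{j\in I_\alpha}(dz_j)^2/z_j$, where the $z_j$ vanishing on the face are omitted. Thus $g_\Delta$ is an analytic potential.

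\begin{proof}[Proof that \textup{(c)} implies \textup{(b)}]
For $g=g_\Delta$, the function $e^{-ND(x,y)}$ equals $\prod z_j(y)^{N\ell_j(x)}$ up to a factor independent of $y$. Adding an affine function to $g$ does not change $D$. So $K_Nf(x)=\mathbb E(fJ)/\mathbb E(J)$, where $\mathbb E$ is the expectation for a product of Dirichlet distributions. Their moments are
\[
\mathbb E\Bigl(\prod z_j^{m_j}\Bigr)=\prod_\alpha\frac{\prod_{j\in I_\alpha}(N\ell_j(x)+1)_{m_j}}{(N\lambda_\alpha(x)+|I_\alpha|)_{\sum_{j\in I_\alpha}m_j}},
\]
where $(a)_m=a(a+1)\cdots(a+m-1)$. Each moment is rational in $(x,N)$, and is holomorphic and bounded in $1/N$ on a disc independent of $x\in\Delta$. At $1/N=0$ we have $\mathbb E(J)=J(x)>0$. This gives (b).
\end{proof}

Clearly (b) implies (a). For the canonical potential, the Hessian of $g-g_\Delta$ is $\sum(d\lambda_\alpha)^2/\lambda_\alpha$. It vanishes exactly when all the $\lambda_\alpha$ are constant, that is, when $\Delta$ is a product of dilated standard simplices. So of Theorem \ref{th:3} only the implication (a)$\Rightarrow$(c) remains.

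\section{Rational moments}\label{sec:6}

From now on $g$ is analytic. We regard the weight and the power as one complex variable $s=(k,N)\in\CC^{n+1}$. Write $\hat x=(x,1)$, and identify an affine function $\ell$ on $\RR^n$ with the linear form on $\CC^{n+1}$ such that $\ell(\hat x)=\ell(x)$. Put $\Theta=(\nabla g,\ g-y\cdot\nabla g)$. Then $\hat x\cdot\Theta(y)=g(x)-D(x,y)$, and
\[
s\cdot\Theta(y)=\sum\ell_j(s)\log\ell_j(y)+s\cdot\vartheta(y)
\]
with $\vartheta$ analytic. Where all $\re\ell_j(s)>-1$, define
\[
M_f(s)=\int_\Delta f\,e^{s\cdot\Theta}\,dy,\qquad E_f(s)=\frac{M_f(s)}{\prod_j\Gamma(\ell_j(s)+1)} .
\]
Thus $K_Nf(x)=E_f(N\hat x)/E_1(N\hat x)$.

\begin{lemma}\label{lem:ent}
$E_f$ extends to an entire function, and $f\mapsto E_f(s)$ is a distribution for each $s$. If $f$ is analytic, $E_f$ has order at most one.
\end{lemma}

\begin{proof}
Use a partition of unity of Gevrey class $2$ subordinate to the vertex charts. In a chart write $s\cdot\Theta=\sum_{j\le n}k_j\log y_j+s\cdot\psi$, with $\psi$ analytic. For any $m\geq0$, the cutoff $\chi$ of that chart contributes
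\[
\prod_{j>n}\frac1{\Gamma(\ell_j(s)+1)}\int_{\RR^n_+}\prod_{j\le n}\frac{y_j^{k_j+m}}{\Gamma(k_j+m+1)}\ \prod_{j\le n}(-\partial_j)^m\bigl(\chi fe^{s\cdot\psi}\bigr)\,dy
\]
to $E_f$. This gives the continuation. If $f$ is analytic, the derivatives of order $p$ of $\chi fe^{s\cdot\psi}$ are bounded by $C^{p+1}p!^2e^{C|s|}$. Taking $m=\lceil|s|\rceil$ gives $\log|E_f(s)|\le C(1+|s|)\log(2+|s|)$.
\end{proof}

We will argue by induction on faces, and for this we must allow a weight.

\begin{definition}
A \emph{rational triple} $(\Delta,g,w)$ consists of a Delzant polytope with integral vertices, an analytic potential and a positive analytic function on $\Delta$, such that $g''$ and $dw/w$ are rational in $y$, and $E_{fw}/E_w$ is rational in $s$ for every polynomial $f$.
\end{definition}

Note that $d\Theta=(g''dy,\,-y\cdot g''dy)$ is then rational too.

\begin{lemma}\label{lem:rat}
If \textup{(a)} holds, then $(\Delta,g,1)$ is a rational triple.
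\end{lemma}

\begin{proof}
Suppose that \eqref{eq:BGU} converges at $x$. By Theorem \ref{th:2}, $Bf(x,\cdot)$ is then the entire function of exponential type given by its Taylor series. By \eqref{eq:laplace}, the sum of \eqref{eq:BGU} is $K_Nf(x)$ for large $N$. The meromorphic function $N\mapsto(E_f/E_1)(N\hat x)$ is therefore holomorphic at infinity, hence rational.

Since $E_1(0)>0$, near $N=0$ we have $(E_f/E_1)(N\hat x)=\sum b_i(x)N^i$ with polynomial $b_i$. By Kronecker's criterion, a power series over a field is rational if and only if its Hankel matrix has finite rank. So the real algebraic sets $\{x:\operatorname{rank}(b_{i+j}(x))_{i,j\geq 0}\le m\}$, $m=0,1,\dots$, cover a set of positive measure, and one of them is all of $\RR^n$. By the same criterion over $\CC(x)$, the function $E_f/E_1$ is rational.

It follows that $P_1f$ is rational for every polynomial $f$. By \eqref{eq:A},
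\[
V^{ab}=P_1(y_ay_b)-x_aP_1y_b-x_bP_1y_a ,
\]
so $V$ and $g''$ are rational.
\end{proof}

Write $\Zer E$ for the zero divisor of an entire function $E$. For a linear form $\lambda$ put
\[
[\lambda]=\Zer\frac1{\Gamma(\lambda)}=\sum_{p\ge0}\{\lambda=-p\}.
\]
For divisors, $\cD\approx\cD'$ will mean that $\cD-\cD'$ is a finite combination of algebraic hypersurfaces. ``Almost all'' will mean all but finitely many.

\begin{proposition}\label{prop:main}
If $(\Delta,g,w)$ is a rational triple, then $\Delta$ is a Bott polytope and $\Zer E_w\approx\sum_\alpha[\lambda_\alpha]$.
\end{proposition}

\begin{proof}[Proof that \textup{(a)} implies \textup{(c)}, given Proposition \ref{prop:main}]
We have $E_1=Re^h/\prod\Gamma(\lambda_\alpha)$, with $R$ rational and $h$ entire. For generic $x$ in the interior of $\Delta$, Lemma \ref{lem:ent} and Hadamard's factorization theorem show that $h(N\hat x)$ is affine in $N$. So it equals $h(0)+N\,dh_0(\hat x)$, and
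\[
e^{Ng(x)}c_N(x)=M_1(N\hat x)=R(N\hat x)\,e^{h(0)+N\,dh_0(\hat x)}\,\frac{\prod_j\Gamma(N\ell_j(x)+1)}{\prod_\alpha\Gamma(N\lambda_\alpha(x))}.
\]
Take $N^{-1}\log|\cdot|$ and let $N\to+\infty$. By Proposition \ref{prop:low}, Stirling's formula and the identity $\sum\ell_j=\sum\lambda_\alpha$, we get $g(x)=g_\Delta(x)+\re dh_0(\hat x)$.
\end{proof}

The proof of Proposition \ref{prop:main} begins with two lemmas.

\begin{lemma}\label{lem:deg}
For a rational triple, the irreducible components of $\Zer E_w$ are algebraic, of bounded degree.
\end{lemma}

\begin{proof}
We may ignore components of the form $\{\ell_j=-p\}$. On every other component $Z$ choose a point $s_Z$ at which no $\ell_j$ is a negative integer. In the interior of $\Delta$ the distribution $f\mapsto E_{fw}(s_Z)$ is a nowhere vanishing function. So it is nonzero on some polynomial, and hence on some power of a linear form. There are countably many $Z$. Therefore a generic real linear form $z=\xi\cdot y$ has the property that, for each $Z$, some $E_{z^mw}(s_Z)$ is nonzero. Then $Z$ is a component of the polar set of the rational function $R_m=E_{z^mw}/E_w$. It remains to bound the degrees of these polar components.

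Let $\Omega=we^{s\cdot\Theta}$, and let $p(y)$ be a common denominator of $dw/w$ and $d\Theta$. For $|\beta|+i\le l$ we have
\[
\partial^\beta(z^i\Omega)=p^{-l}q_{\beta i}(s,y)\,\Omega,
\]
where $q_{\beta i}$ is a polynomial of degree $O(l)$ in $y$. These $\binom{l+n+1}{n+1}$ functions lie in a space of dimension $O(l^n)$ over $\CC(s)$, so they are dependent for large $l$. In linear coordinates $(z,y')$, the relation reads
\[
\sum_\gamma\partial_{y'}^\gamma\,T_\gamma(s,z,\partial_z)\,\Omega=0,
\]
where the operators $T_\gamma$ have polynomial coefficients and are not all zero. Choose $\gamma$ with $T_\gamma\ne0$ and $|\gamma|$ minimal. Multiply by $y'^\gamma z^m$ and integrate by parts over $\Delta$, taking all $\re\ell_j(s)$ large. Only one term survives, and $\int_\Delta(T_\gamma^tz^m)\,\Omega\,dy=0$.

This is a recurrence $\sum_{i=i_0}^{i_1}b_i(s,m)R_{m+i}(s)=0$ with polynomial coefficients and $b_{i_1}\ne0$. For large $m$ the polynomial $b_{i_1}(\cdot,m)$ is nonzero and of bounded degree. Every polar component of every $R_m$ is thus a polar component of one of finitely many initial terms, or lies in the zero set of one of these polynomials.
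\end{proof}

\begin{lemma}\label{lem:one}
Proposition \ref{prop:main} holds for $n=1$.
\end{lemma}

\begin{proof}
Let $\Delta=[0,c]$. We will show that $V=y(c-y)/c$ and that $w$ is a polynomial. Then $M_w$ is the exponential of a linear form times a finite combination of beta integrals. Hence $E_w$ is the exponential of a linear form times $R/\Gamma(\ell_1+\ell_2)$, with $R\ne0$ rational, which proves the lemma.

Let $h\ne0$ be a complex polynomial, and write $M_{yhw}/M_{hw}=p/q$ with $p,q$ polynomials. On imaginary $s$, the function $M_{hw}$ is the Fourier transform of the measure $\Theta_*(hw\,dy)$ on $\RR^2$. Hence
\[
q(-\partial)\,\Theta_*(yhw\,dy)=p(-\partial)\,\Theta_*(hw\,dy).
\]
Take a generic $x\in(0,c)$ and restrict this identity to the half-plane $\theta_1<g'(x)$. There it is supported on the arc $\Theta((0,x))$. The linear function $t=\hat x\cdot\theta$ is a coordinate on this arc, with $dt=(x-y)\,dy/V$. Pushing forward by $t$ gives
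\[
q(-\hat x\,\partial_t)(yW)=p(-\hat x\,\partial_t)W,\qquad W=\frac{hwV}{x-y}.
\]
By \eqref{eq:BGU}, $p(N\hat x)/q(N\hat x)\to x$ as $N\to\infty$. The operator $\nabla\phi=W^{-1}\partial_t(\phi W)$ preserves rational functions of $y$. If $e$ is the degree of $q(N\hat x)$ in $N$, we conclude that
\begin{equation}\label{eq:ode}
\nabla^e(y-x)\in\operatorname{span}_\CC\{\nabla^i(y-x),\ \nabla^i1:\ i<e\}.
\end{equation}

Now fix $y_0\in\CC\cup\{\infty\}$, and take $x\ne y_0$. Let $\kappa-1$ be the order of $dt$ at $y_0$. Let $\rho$ be the larger of $1$ and the order of the pole of $dw/w$ at $y_0$. Neither number depends on $h$ or $x$. Since $\nabla\phi=(d\phi+\phi\,dW/W)/dt$, at $y_0$ we have
\[
\ord\nabla\phi\ge\ord\phi-(\kappa+\rho-1),
\]
with equality unless $\rho=1$ and $\ord\phi+\res(dW/W)=0$. Suppose that $\kappa+\rho>1$. As $\ord(y-x)\le0$, the relation \eqref{eq:ode} forces equality to fail for some $\phi=\nabla^i(y-x)$. Taking the first such $i$, we obtain
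\begin{equation}\label{eq:res}
\rho=1,\qquad\res_{y_0}d\log(hwV)\in\kappa\,\ZZ_{\ge0}\quad\text{for every }h\neq0.
\end{equation}

At a finite point which is not a zero of $V$, we have $\kappa=1-\ord V\ge1$, so \eqref{eq:res} applies. Comparing $h=1$ with $h=y-y_0$ gives $\kappa=1$. Thus $V$ has no pole at $y_0$, and $dw/w$ has at most a simple pole there, with residue in $\ZZ_{\ge0}$. In particular $V$ is a polynomial.

At infinity \eqref{eq:res} fails for $h$ of large degree. So there $\kappa+\rho\le1$, with $\kappa=\deg V-2$. Since $V(0)=V(c)=0$ and $V'(0)=1$, we get $V=y(c-y)/c$, and $\rho=1$ at infinity. Finally $dw/w$ is regular at $0$ and $c$. Hence $w$ is a polynomial.
\end{proof}

\section{Zeros and facets}\label{sec:7}

We now prove Proposition \ref{prop:main} in dimension $n\ge2$, assuming it in dimension $n-1$. Fix a rational triple, and put
\[
H_j=\{\ell_j=0\},\qquad H_{j,m}=\{\ell_j=-m\}\subset\CC^{n+1}\quad(m=1,2,\dots).
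\]

\begin{lemma}\label{lem:facet}
Every facet $F_j$ is a Bott polytope. Let $\cN_j$ be the list consisting of its forms $\lambda_\alpha$, written as sums of the $\ell_i$, and of the $\ell_i$ with $F_i\cap F_j=\emptyset$. Then $E_w$ does not vanish identically on $H_{j,m}$, and
\begin{equation}\label{eq:facet}
\Zer\bigl(E_w|_{H_{j,m}}\bigr)\approx\sum_{\eta\in\cN_j}[\eta]\big|_{H_{j,m}} .
\end{equation}
\end{lemma}

Note that each $\eta\in\cN_j$ is positive on $F_j$.

\begin{proof}
Use the chart of a vertex of $F=F_j$, numbered so that $\ell_j=y_n$. Recall that $y_+^a/\Gamma(a+1)=\delta^{(m-1)}(y)$ at $a=-m$. At $s=(-1,\dots,-1,-m,N)$, in the notation of Lemma \ref{lem:ent},
\[
E_w(s)=\pm\,\partial_n^{m-1}\bigl(we^{s\cdot\psi}\bigr)(0)\Big/\prod_{i>n}\Gamma(\ell_i(s)+1).
\]
The last component of $\psi$ is $g-y\cdot\nabla g=g(0)-\sum y_i+O(|y|^2)$. So the derivative is $e^{s\cdot\psi(0)}$ times a polynomial in $N$ with leading term $w(0)(-N)^{m-1}$. Hence $E_w\not\equiv0$ on $H_{j,m}$.

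Let $S$ be the set of $i\ne j$ such that $F_i$ meets $F$. The $\ell_i|_F$, $i\in S$, are the defining functions of the Delzant polytope $F$. Its space of parameters is $H_j$, and $g|_F$ is an analytic potential with rational Hessian. We mark the objects built from $g|_F$ with a superscript $F$. The function $s\cdot\Theta'=s\cdot\Theta-\ell_j(s)\log\ell_j$ is analytic near the relative interior of $F$. For $s\in H_j$ it restricts there to $s\cdot\Theta^F$.

Choose an integer point $s_m\in H_{j,m}$ with $\ell_i(s_m)\le0$ for $i\in S$. One is obtained from any integer point of $H_{j,m}$ by subtracting a large multiple of the sum of the $\hat p$, where $p$ runs over the vertices of $F$. Put
\[
b=\prod_{i\in S}\ell_i^{-\ell_i(s_m)},\qquad f_m=y_n^{m-1}b,\qquad w_m=\bigl(b\,w\,e^{s_m\cdot\Theta'}\bigr)\big|_F .
\]
Then $f_m$ is a polynomial, and $w_m$ is positive and analytic on $F$, with rational logarithmic derivative. The same formula for $y_+^a$ gives, for $s\in H_j$ and polynomial $f$,
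\begin{equation}\label{eq:restr}
E_{ff_mw}(s_m+s)=\pm(m-1)!\;E^F_{fw_m}(s)\,\frac{\prod_{i\in S}\Gamma(\ell_i(s)+1)}{\prod_{i\ne j}\Gamma(\ell_i(s)+\ell_i(s_m)+1)} .
\end{equation}
This holds first when the $\re\ell_i(s)$, $i\ne j$, are large, and then everywhere by continuation.

In particular $E_{f_mw}\not\equiv0$ on $H_{j,m}$. So the rational functions $E_{ff_mw}/E_{f_mw}$ and $E_w/E_{f_mw}$ restrict to rational functions on $H_{j,m}$. The first of these show that $(F,g|_F,w_m)$ is a rational triple, to which the inductive hypothesis applies. The second, with \eqref{eq:restr}, shows that
\[
E_w(s_m+s)=R(s)\,E^F_{w_m}(s)\Big/\prod_{F_i\cap F=\emptyset}\Gamma(\ell_i(s))
\]
with $R\ne0$ rational. Since the numbers $\eta(s_m)$ are integers, \eqref{eq:facet} follows.
\end{proof}

\begin{lemma}\label{lem:hyp}
There is a finite set $\Lambda$ of pairwise non-proportional linear forms, each positive on $\Delta$, such that $\Zer E_w\approx\sum_{\lambda\in\Lambda}\cD_\lambda$. Here $\cD_\lambda$ is an effective divisor made up of infinitely many level sets of $\lambda$.
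\end{lemma}

\begin{proof}
Let $\delta$ bound the degrees in Lemma \ref{lem:deg}. Fix $j$ and a point $s_*\in H_{j,1}$. Let $\Sigma$ be the set of polynomials on $H_j$ of degree at most $\delta$ that have the form $\prod_{\eta\in\cN_j}q_\eta(\eta)$, with $q_\eta$ polynomials in one variable. This cone is Zariski closed, because its projectivization is a finite union of images of products of projective spaces. So there is an $m_0$ with the following property: if $\deg q\le\delta$ and $q(ms_*+\cdot)\in\Sigma$ for $m=1,\dots,m_0$, then the same holds for all $m\in\CC$.

By \eqref{eq:facet}, almost all components of $\Zer(E_w|_{H_{j,m}})$ are level sets of members of $\cN_j$. By local finiteness, each of the others lies in only finitely many components of $\Zer E_w$. Hence almost every component $Z=\{q=0\}$ of $\Zer E_w$ satisfies $q(ms_*+\cdot)\in\Sigma$ for $m=1,\dots,m_0$, and so for all $m\in\CC$. Such a $Z$ is covered by the finitely many closed algebraic sets
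\[
\{s:\ s+(H_j\cap\ker\eta)\subset Z\},\qquad\eta\in\cN_j .
\]
Being irreducible, $Z$ is invariant under translation by $H_j\cap\ker\eta_j$ for some $\eta_j\in\cN_j$.

For almost all $Z$ this holds for every $j$. These subspaces have codimension two. They are not all equal, since the $\ell_j$ span a space of dimension $n+1\ge3$. So $Z$ is a hyperplane $\{\lambda=c\}$ parallel to their sum, which leaves finitely many possible directions. Moreover $\lambda\in\operatorname{span}(\ell_j,\eta_j)$ for every $j$.

The form $\lambda$ is not a multiple of any $\ell_j$. Indeed, on an adjacent facet $F_i$ the function $\ell_j$ vanishes somewhere but not everywhere, so it is not a multiple of $\eta_i$ there. Thus on each facet $\lambda$ is a nonzero multiple of a positive function. Since $\partial\Delta$ is connected, we can rescale $\lambda$ to be positive on $\Delta$.
\end{proof}

Combining the two lemmas, for all $j$ and $m$,
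\begin{equation}\label{eq:trace}
\sum_{\lambda\in\Lambda}\cD_\lambda\big|_{H_{j,m}}\approx\sum_{\eta\in\cN_j}[\eta]\big|_{H_{j,m}} .
\end{equation}

\begin{lemma}\label{lem:bott}
$\Delta$ is a Bott polytope.
\end{lemma}

\begin{proof}
If $n\ge3$, then by Lemma \ref{lem:facet} every two-dimensional face is a triangle or a quadrilateral. By a theorem of Wiemeler (\cite[Proposition 4.5]{Wi}; see \cite[Theorem 2.1]{YM}), a simple polytope with this property is combinatorially a product of simplices.

Let $n=2$, and suppose that $d\ge5$. Number the edges cyclically, and call two edges \emph{skew} if they are neither adjacent nor parallel. Any three of the $\ell_i$ are linearly independent. Otherwise one of them would be a positive combination of the other two, and could not vanish on an edge. The list $\cN_j$ consists of
\begin{itemize}
\item $\ell_{j-1}+\ell_{j+1}$, which is constant on $F_j$ by the Delzant condition;
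\item the form of the edge parallel to $F_j$, if there is one, which is also constant on $F_j$;
\item the $\ell_i$ with $F_i$ skew to $F_j$, whose restrictions to $F_j$ are non-constant and pairwise non-proportional.
\end{itemize}

Let $\lambda\in\Lambda$ be non-constant on $F_j$. By \eqref{eq:trace}, $\lambda=a\ell_i+b\ell_j$ with $F_i$ skew to $F_j$. Positivity on these two edges gives $a,b>0$. By \eqref{eq:trace} again, almost every component $\{\lambda=c\}$ of $\cD_\lambda$ meets $H_{j,m}$, for $m=1,2$, in a line on which $\ell_i=(c+bm)/a$ is an integer. Hence $b/a\in\ZZ$. Exchanging $i$ and $j$ gives $a=b$. So $\lambda$ is the only member of $\Lambda$ proportional to $\ell_i$ on $F_j$, and \eqref{eq:trace} yields
\begin{equation}\label{eq:pair}
\cD_\lambda\approx[\ell_i+\ell_j].
\end{equation}
Conversely, by \eqref{eq:trace}, every skew pair arises in this way from some $\lambda\in\Lambda$.

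Take a skew pair $F_i,F_j$, with corresponding $\lambda$, and put $u=u_i+u_j\ne0$. If $u_l$ is not parallel to $u$, then $\lambda$ is non-constant on $F_l$. By \eqref{eq:pair} there is an $l'$ with $[\ell_l+\ell_{l'}]\approx[\ell_i+\ell_j]$. This forces $\ell_l+\ell_{l'}=\ell_i+\ell_j$. The normals not parallel to $u$ therefore fall into $p$ pairs, each with sum $u$, and $p\ge2$ because $d\ge5$. Thus
\[
u_1+\dots+u_d=pu+u',
\]
where $u'$, the sum of the normals parallel to $u$, is zero or primitive. Since $pu$ is neither, the left side is nonzero. It then determines the line $\RR u$, hence $p$ and $u'$, hence $u$.

So all skew pairs have the same sum of normals, and each edge is skew to at most one other. But each edge has $d-3\ge2$ non-adjacent edges, at most one of which is parallel to it. Hence $d=5$ and the edges fall into parallel pairs, which is impossible.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:main}]
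Write
\[
\sum_{\lambda\in\Lambda}\cD_\lambda-\sum_\alpha[\lambda_\alpha]=\cE^+-\cE^-,
\]
where $\cE^\pm$ are effective and have no common component. For $j\in I_\alpha$, the list $\cN_j$ is $\lambda_1,\dots,\lambda_r$ with $\lambda_\alpha$ replaced by $\lambda_\alpha-\ell_j$. So \eqref{eq:trace} says that $\cE^+|_{H_{j,1}}\approx\cE^-|_{H_{j,1}}$ for all $j$. The components of $\cE^\pm$ have finitely many directions, none of them that of $H_j$. It therefore suffices to show that $\cE^+$ is finite.

Suppose that $\cE^+$ contains infinitely many level sets of some $\lambda\in\Lambda$. For each $j$, one of them has the same trace on $H_{j,1}$ as a component of $\cE^-$. That component is a different hyperplane, and is a level set of some $\lambda_{\beta(j)}$. Hence
\[
\ell_j\in\operatorname{span}(\lambda,\lambda_{\beta(j)})\qquad(j=1,\dots,d).
\]
If $r=1$ this is impossible, since the $\ell_j$ span a space of dimension at least three. Let $r\ge2$, order the $I_\alpha$ as in Lemma \ref{lem:tri}, and let $U$ be the space of affine functions of the $y_i$ with $i\notin I_r$. It contains every $\lambda_\beta$, and it contains $\ell_j$ exactly when $j\notin I_r$. Taking $j\in I_r$ shows that $\lambda\notin U$. Taking $j\in I_1$ then shows that $\ell_j$ is a multiple of $\lambda_{\beta(j)}$. This is impossible, because $\lambda_{\beta(j)}$ is positive on $\Delta$.
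\end{proof}

This completes the proof of Theorem \ref{th:3}.

\begin{remark}
Linear test functions would not suffice in (a). Let $L$ be the anticanonical bundle and let the metric be K\"ahler--Einstein, with $\Delta$ placed so that all $c_j=1$. Then $\log\det g''=y\cdot\nabla g-g$ up to a constant, so $\sum_b\partial_bV^{ab}=-y_a$. Lemma \ref{lem:ibp} gives $K_Ny_a(x)=Nx_a/(N+1)$. This applies to $\CC P^2$ blown up at its three fixed points, whose polytope is a hexagon.
\end{remark}

\section{Earlier results}\label{sec:8}

The iterated integration by parts of \S\ref{sec:2} is the method of \cite[\S4]{BGU}. Its formulation through the inverse Hessian, and the resulting formula for $P_1$, are due to Sena-Dias \cite{SD}. Pokorny and Singer \cite{PS} gave a detailed analysis at the boundary for general toric metrics. For real $N$, Song and Zelditch \cite{SZ} obtained boundary asymptotics of the norms of monomials by comparison with the flat model. Proposition \ref{prop:low} is a lower bound of this kind in a complex half-plane.

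The exponentially accurate results of \cite{RSV,De,Ch} concern arbitrary analytic K\"ahler manifolds, and those of \cite{DL} concern eigenvalues of analytic Toeplitz operators in dimension one. The numbers \eqref{eq:mass} are the eigenvalues of the Toeplitz operator with symbol $\Phi^*f$. For these, truncating \eqref{eq:rem} at $m\approx cN$ and using Lemma \ref{lem:gev} already gives an error $O(e^{-c'N})$. Theorem \ref{th:2} removes it.

The summation tools of \S\ref{sec:4} are classical. The passage from estimates in a half-plane to Borel sums is Nevanlinna's (see \cite{So}). For factorial series see \cite{DR}, and for Mittag-Leffler's convergence factor see \cite{Ha}. The dimension count in Lemma \ref{lem:deg} goes back to Bernstein \cite{Be}, and its use to produce recurrences follows Zeilberger \cite{Ze}. The functions $z_j$ of \S\ref{sec:5} are related to the Horn parametrizations that occur in the study of linear precision; see Clarke and Cox \cite{CC}.

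We do not treat convergence for potentials that are merely smooth. Also, our exact formula for $\mu_N$ is a sum of Borel sums over lattice points. We make no claim about the Borel summability of the single series obtained in \cite[\S5]{BGU} by applying the Euler--Maclaurin formula to that sum.

\end{document}
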